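# Sharp Limits to Revenue Adequacy in AC Electricity Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the congestion rent collected at AC nodal prices suffices to pay financial transmission rights. Funding is guaranteed in linear network models and is known to fail in AC networks, but neither the failing topologies nor the safety margin needed has been characterized. We answer both questions for networks with controlled voltage magnitudes. Allowing for losses and assuming non-negative prices, we prove that funding is guaranteed for all line parameters exactly when no cycle has more than three lines. On every other topology, the rent can be negative at a unique global optimum with positive prices and no congestion. For lossless networks with angle limit $a$, derating the rights by a factor $\gamma$ guarantees funding up to cycle length $(1-\gamma)/(M(\gamma)a^2)$. This threshold is exact up to an additive constant as $a\to0$, and $M$ is explicit for the linear feasibility test. At a limit of $30^\circ$, the rent is non-negative whenever cycles have at most 41 lines, and it can be negative on a ring of 42.

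**Keywords:** OR in energy, nodal pricing, revenue adequacy, financial transmission rights, AC power flow

## 1. Introduction

Nodal pricing, as developed by Schweppe et al. (1988), leaves the system operator with the difference between what consumers pay and what producers receive. Hogan (1992) proposed distributing this rent through financial transmission rights (FTRs), which hedge price differences between locations. The design rests on *revenue adequacy*: if the rights could be dispatched simultaneously, the rent covers them. This holds whenever the set of feasible injections is convex (Philpott and Pritchard, 2004), and hence in the linear (DC) network model.

For AC networks, Lesieutre and Hiskens (2005) showed that this set is non-convex, and that being close to convex does not ensure adequacy. Their result leaves two questions open. On which networks does the guarantee survive? Elsewhere, how far must the rights be curtailed to restore it?

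### 1.1. Limitations of Existing Guarantees

First, the general AC guarantees concern only the sign of the rent. Ndrio et al. (2019) prove that it is non-negative when no lower voltage limit binds, which does not cover buses held at a set point. Misra et al. (2026) prove the same when the feasible set is locally star-shaped, a property that must be verified separately.

Second, guarantees that follow from exact convex relaxations are confined to special topologies. These include trees (Lavaei et al., 2014) and networks whose cycles are triangles (Madani et al., 2015).

Third, operators commonly derate line limits when issuing rights. Trieschman and Amin (2026) analyze this practice when rights and prices both come from linear models. To our knowledge, no derating rule with a matching lower bound is available for AC prices.

### 1.2. Towards Sharp Guarantees

We work with the dual variables directly. Nodal prices act as voltages in a resistive circuit, as Baker and Gangammanavar (2024) discuss for the DC model. Splitting the currents of this circuit into paths reduces adequacy to inequalities along individual cycles.

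Unevenly distributed angles on a cycle are a known source of discrepancy between linear and AC power flows (Dörfler et al., 2013). We compute their worst financial effect by solving a moment problem.

### 1.3. Contributions

From a market design perspective, Theorem 2 identifies the topologies on which adequacy is unconditional. Its positive part is closely related to Madani et al. (2015). The new part is the converse, which holds under arbitrarily tight angle limits.

From a theoretical perspective, Theorem 3 gives the sharp trade-off between derating, angle limits and cycle length, for both the DC and the AC feasibility test. In particular, no derating factor works for all network sizes.

From a practitioner's perspective, Theorem 4 bounds the shortfall explicitly, using quantities available once the market has cleared.

**Paper organization:** §2 describes the market, §3 states the results, §4 gives numerical examples and §5 concludes. Appendix A recalls electrical flows, and Appendix B contains the proofs.

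**Notation:** Trigonometric functions, absolute values and inequalities act element-wise on vectors and matrices. The norms $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and the $\ell_1$ norm. Constants in $O(\cdot)$ are absolute unless stated otherwise.

## 2. An AC Market with Transmission Rights

### 2.1. Market Setting

**Electricity network:** The network is a connected simple graph with buses $\mathcal N$ and arbitrarily oriented lines $\mathcal L$. All voltage magnitudes are held at one per unit by unrestricted reactive support. Let $\mathbf A$ be the incidence matrix, so that bus angles $\boldsymbol\theta$ give the difference $\delta_\ell=[\mathbf A\boldsymbol\theta]_\ell=\theta_n-\theta_{n'}$ on line $\ell=(n,n')$.

Each line has a susceptance $b_\ell>0$, a conductance $g_\ell\ge0$ and an angle limit $a_\ell\in(0,\pi/2)$. At fixed magnitudes, a limit on current is such an angle limit. With $\mathbf B=\operatorname{diag}(\mathbf b)$ and $\mathbf G=\operatorname{diag}(\mathbf g)$, the net injections are

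$$
\mathbf p(\boldsymbol\theta)=\mathbf A^\top\mathbf B\sin(\mathbf A\boldsymbol\theta)+|\mathbf A|^\top\mathbf G\big(\mathbf 1-\cos(\mathbf A\boldsymbol\theta)\big).
$$

The network is *lossless* if $\mathbf g=\mathbf 0$.

**Market participants:** The participants at bus $n$ are price takers with a convex aggregate cost $c_n$ of net injection.

**System operator:** The operator minimizes $\sum_n c_n(p_n(\boldsymbol\theta))$ subject to $|\mathbf A\boldsymbol\theta|\le\mathbf a$, and settles at the nodal prices defined next.

### 2.2. Prices and Rights

**Definition 1 (Priced Dispatch).** A triple $(\boldsymbol\theta,\boldsymbol\lambda,\boldsymbol\mu)$ with $\boldsymbol\theta$ feasible is a priced dispatch if $\lambda_n\in\partial c_n(p_n(\boldsymbol\theta))$ for all $n$, and

$$
\mathbf A^\top(\mathbf W\mathbf A\boldsymbol\lambda+\boldsymbol\nu)=\mathbf 0,\qquad \mu_\ell\delta_\ell\ge0,\qquad \mu_\ell(a_\ell-|\delta_\ell|)=0\quad\forall\ell. \tag{1}
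$$

Here $\mathbf W=\operatorname{diag}(b_\ell\cos\delta_\ell)$, $e_\ell=g_\ell(\lambda_n+\lambda_{n'})$ and $\nu_\ell=\mu_\ell+e_\ell\sin\delta_\ell$.

These are the Karush–Kuhn–Tucker conditions, with nodal prices $\boldsymbol\lambda$ and congestion multipliers $\boldsymbol\mu$. The operator collects the *rent* $R=-\boldsymbol\lambda^\top\mathbf p(\boldsymbol\theta)$. An FTR portfolio is an injection vector $\mathbf r$ and receives the *payout* $-\boldsymbol\lambda^\top\mathbf r$. It is *funded* if its payout is at most $R$.

**Definition 2 (Feasibility Tests).** A portfolio is *AC-feasible* if $\mathbf r=\mathbf p(\boldsymbol\vartheta)$ for some $\boldsymbol\vartheta$ with $|\mathbf A\boldsymbol\vartheta|\le\mathbf a$. In a lossless network, it passes a test with derating factor $\gamma\in[0,1]$ if $\mathbf r=\mathbf A^\top\mathbf B\mathbf y$ and $|\mathbf y|\le\gamma\sin\mathbf a$, where

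- $\mathbf y=\mathbf A\boldsymbol\vartheta$ for the *DC test*;
- $\mathbf y=\sin(\mathbf A\boldsymbol\vartheta)$ with $|\mathbf A\boldsymbol\vartheta|\le\mathbf a$ for the *AC test*.

The empty portfolio passes every test, and it is funded exactly when $R\ge0$.

**Remark 1 (Scope).** Our model is a special case of AC optimal power flow, so the negative results apply to the general problem. The positive results assume controlled voltage magnitudes, and Theorems 3 and 4 also assume lossless lines.

## 3. Economic Interpretation and Adequacy Analysis

### 3.1. Settlements along Paths

Fix a priced dispatch. Let $\mathbf j^\ell$ be the unit electrical flow from the tail to the head of line $\ell$, in the circuit with conductances $\mathbf W$. This flow is the average of unit flows on simple paths $P$ between these two buses (Appendix A). We write $\mathbb E_\ell$ for that average.

For $\mathbf y\in\mathbb R^{\mathcal L}$, let $y_i^P=\pm y_i$ according to the direction in which $P$ traverses line $i$, and define

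$$
V_P(\mathbf y)=\sum_{i\in P}\frac{y_i^P}{\cos\delta_i}.
$$

**Theorem 1 (Path Formula).** *For every $\mathbf y\in\mathbb R^{\mathcal L}$,*

$$
-\boldsymbol\lambda^\top\mathbf A^\top\mathbf B\mathbf y=\sum_\ell\nu_\ell\,\mathbb E_\ell V_P(\mathbf y).
$$

*For all bus angles $\boldsymbol\vartheta$, with $\boldsymbol\eta=\mathbf A\boldsymbol\vartheta$,*

$$
-\boldsymbol\lambda^\top\mathbf p(\boldsymbol\vartheta)=\sum_\ell\Big[\nu_\ell\,\mathbb E_\ell V_P(\sin\boldsymbol\eta)-e_\ell(1-\cos\eta_\ell)\Big]. \tag{2}
$$

In a lossless network, a congested line therefore earns $\sum_{i\in P}\tan\delta_i^P$ along each path parallel to it, per unit of its multiplier. The angles along $P$ sum to the angle across the line. Their tangents, however, can sum to a number of the opposite sign.

### 3.2. Topologies with Unconditional Adequacy

**Theorem 2 (Topological Dichotomy).** *Fix the graph.*

*(i) Suppose no cycle has more than three lines. Then, for all line parameters and costs, every AC-feasible portfolio is funded at every priced dispatch with $\boldsymbol\lambda\ge\mathbf 0$. The sign condition is not needed in lossless networks.*

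*(ii) Suppose some cycle has at least four lines. Then, for any given angle limits, there are $\mathbf b,\mathbf g>\mathbf 0$ and strictly convex quadratic costs such that, at the unique globally optimal dispatch, no limit binds, all prices are positive and $R<0$.*

*(iii) On the graphs in (ii), $R<0$ also occurs at a unique global optimum of a lossless network, for suitable angle limits that can be taken arbitrarily small.*

The costs in these counterexamples are differentiable. No other nodal prices would therefore induce the participants to follow the efficient dispatch.

### 3.3. The Sharp Derating Threshold

Consider lossless networks with all limits in $[\underline a,\overline a]$, where $0<\underline a\le\overline a$. For a given test, let $K(\underline a,\overline a,\gamma)$ be the largest $k\ge2$ with the following property:

> On every such network without a cycle of more than $k$ lines, every portfolio passing the test is funded at every priced dispatch, for all susceptances and costs.

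The case $k=2$ refers to trees. Put $\kappa=0$ for the DC test and $\kappa=1$ for the AC test, and define

$$
H(u,v)=\frac{\gamma vu^2}{2}-\frac{u^3}{3}-\frac{\kappa\gamma^3v^3}{6},\qquad
M(\gamma)=\max\big\{\mathbb E\,H(u,v):\ \mathbb Eu=\mathbb Ev=0\big\}. \tag{3}
$$

The maximum is over probability distributions on $[-1,1]^2$. We write $M_{\rm dc}$ and $M_{\rm ac}$ when the test matters.

**Theorem 3 (Sharp Threshold).** *For both tests, all $\gamma\in[0,1]$ and all sufficiently small $\overline a$,*

$$
K(\underline a,\overline a,\gamma)=\frac{(1-\gamma)\,\underline a}{M(\gamma)\,\overline a^{\,3}}+O(1).
$$

*For every $k$ exceeding the leading term by an absolute constant, funding fails at the unique global optimum of a market on a ring of $k$ lines.*

**Theorem 4 (Explicit Guarantee).** *We have*

$$
M_{\rm dc}(\gamma)=
\begin{cases}
(2+\gamma)^3/96, & 0\le\gamma\le 2/3,\\[2pt]
\big(4\gamma-\gamma^3+(\gamma^2+4/3)^{3/2}\big)/24, & 2/3\le\gamma\le1,
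\end{cases}
$$

*and $M_{\rm dc}\le M_{\rm ac}\le M_{\rm dc}+\gamma^3/24$. In a lossless network with all limits at most $\overline a\le\pi/6$, every portfolio passing the DC test satisfies*

$$
-\boldsymbol\lambda^\top\mathbf r-R\ \le\ \sum_\ell|\mu_\ell|\Big[\|\mathbf j^\ell\|_1\,\overline a^{\,3}\big(M_{\rm dc}(\gamma)+0.4\,\overline a^{\,2}\big)-(1-\gamma)a_\ell\Big]. \tag{4}
$$

The norm $\|\mathbf j^\ell\|_1$ is the mean length of the paths in $\mathbb E_\ell$. It is at most $k-1$ if no cycle has more than $k$ lines, and it can be much smaller. For example, with equal conductances its average over all lines is $O(\log^2|\mathcal N|)$ (Schild et al., 2018). Bound (4) can thus be informative in grids with long cycles.

**Corollary 1 (No Size-Independent Safeguard).** *Let all lines have the limit $c/\sqrt N$, with $c>0$ fixed and $N$ sufficiently large. If $c<\sqrt{12}$, the rent is non-negative on every lossless $N$-bus network. If $c>\sqrt{12}$, it can be negative on an $N$-bus ring, so that no derating factor ensures funding.*

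**Corollary 2 (Thirty-Degree Limits).** *$K(\pi/6,\pi/6,0)=41$.*

## 4. Numerical Examples

### 4.1. A Deficit on Four Buses

Consider a lossless ring. Lines $(1,2)$, $(2,3)$ and $(3,4)$ have $b=1000$ MW, limits of $45^\circ$, and angles $21^\circ$, $21^\circ$ and $-40^\circ$. Line $(1,4)$ has $b=250$ MW and is congested at its limit of $2^\circ$. The following prices satisfy (1), up to rounding.

| Bus | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Injection (MW) | 367.1 | 0 | −1001.2 | 634.1 |
| Price (\$/MWh) | 30.000 | 31.071 | 32.142 | 33.448 |

Before rounding, the rent in dollars per hour is

$$
1000\,(2\tan21^\circ-\tan40^\circ)+250\sin2^\circ\,(2\sec21^\circ+\sec40^\circ)\approx-41.3.
$$

By Lemma 2 in Appendix B, this dispatch is the unique optimum for suitable quadratic costs.

### 4.2. Safe Cycle Lengths

The table lists the cycle lengths certified by (4) for the DC test under a common angle limit. The leading term from Theorem 3 is in parentheses.

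| Limit | $\gamma=0$ | $\gamma=0.5$ | $\gamma=0.75$ | $\gamma=0.9$ |
|---|---|---|---|---|
| $5^\circ$ | 1521 (1575.7) | 396 (403.4) | 150 (151.9) | 52 (52.4) |
| $10^\circ$ | 344 (393.9) | 94 (100.8) | 36 (38.0) | 13 (13.1) |
| $20^\circ$ | 63 (98.5) | 20 (25.2) | 8 (9.5) | 3 (3.3) |

Funding most of the network's capacity is far more demanding than avoiding a negative rent. The leading term for $\gamma=0.9$ is about thirty times smaller than that for $\gamma=0$.

## 5. Concluding Remarks

We characterized revenue adequacy for AC networks with controlled voltage magnitudes. It holds for all line parameters precisely on networks whose cycles are triangles. For lossless networks, we determined the cycle length that a given derating factor can protect, up to an additive constant for small angle limits.

Two extensions remain open. One is a quantitative threshold for lossy networks with a prescribed range of resistance-to-reactance ratios. The other is a derating rule when voltage magnitudes vary, since active and reactive prices are then coupled and no longer form a single resistive circuit.

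## Appendix A. Electrical Flows

We recall standard facts (Doyle and Snell, 1984; Ahuja et al., 1993). Given positive conductances $\mathbf W=\operatorname{diag}(\mathbf w)$ on a connected graph, each balanced injection vector is carried by exactly one flow of the form $\mathbf W\mathbf A\boldsymbol\psi$. This *electrical flow* minimizes the energy $\sum_i j_i^2/w_i$ among all flows with those injections.

An electrical flow runs from higher to lower potential, so it contains no directed cycle. A unit electrical flow between two buses is therefore a convex combination of unit flows on simple paths, each following the direction of the flow. In particular, $\|\mathbf j^\ell\|_1=\mathbb E_\ell|P|$. Each such path is either $\ell$ itself or forms a cycle with $\ell$.

**Lemma 1.** *Fix feasible angles, a line $\ell$ and a simple path $P$ from its tail to its head. Let $b_i=1$ on $P$ and $b_i=\varepsilon$ elsewhere. As $\varepsilon\to0$, the flow $\mathbf j^\ell$ converges to the unit flow on $P$.*

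*Proof.* The energy of $\mathbf j^\ell$ is at most that of the unit flow on $P$, which does not depend on $\varepsilon$. Hence $\mathbf j^\ell$ is bounded and tends to zero outside $P$. The only unit flow between the two buses that is supported on $P$ is the path flow. ∎

## Appendix B. Proofs

Reversing a line changes the signs of its directed quantities and nothing else. We may therefore orient the lines so that $\boldsymbol\delta\ge\mathbf 0$. Then $\boldsymbol\mu\ge\mathbf 0$, and $\mu_\ell>0$ implies $\delta_\ell=a_\ell$.

### Proof of Theorem 1

By (1), the electrical flow $-\mathbf W\mathbf A\boldsymbol\lambda$ has injections $\mathbf A^\top\boldsymbol\nu$. By uniqueness, it equals $\sum_\ell\nu_\ell\mathbf j^\ell$. Thus

$$
-\boldsymbol\lambda^\top\mathbf A^\top\mathbf B\mathbf y
=\sum_i[-\mathbf W\mathbf A\boldsymbol\lambda]_i\frac{y_i}{\cos\delta_i}
=\sum_\ell\nu_\ell\sum_i\frac{j^\ell_iy_i}{\cos\delta_i}
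=\sum_\ell\nu_\ell\,\mathbb E_\ell V_P(\mathbf y).
$$

For (2), take $\mathbf y=\sin\boldsymbol\eta$ and use $\boldsymbol\lambda^\top|\mathbf A|^\top\mathbf G(\mathbf 1-\cos\boldsymbol\eta)=\sum_\ell e_\ell(1-\cos\eta_\ell)$. ∎

### Auxiliary Results

**Lemma 2.** *Fix the graph, $\mathbf a$ and $\mathbf b$. There is $g_0>0$ with the following property. If all $g_\ell\le g_0$, the angles $\boldsymbol\theta^*$ are feasible, and $(\boldsymbol\theta^*,\boldsymbol\lambda,\boldsymbol\mu)$ satisfies (1), then there are strictly convex quadratic costs for which $\boldsymbol\theta^*$ is the unique global optimum, up to a common shift of all angles, and $\boldsymbol\lambda$ is its price vector.*

*Proof.* Let $\boldsymbol\theta$ be feasible and shifted so that $\boldsymbol\Delta=\boldsymbol\theta-\boldsymbol\theta^*$ has zero sum. Write $\mathbf p=\mathbf p(\boldsymbol\theta)$ and $\mathbf p^*=\mathbf p(\boldsymbol\theta^*)$. Then

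$$
\boldsymbol\Delta^\top(\mathbf p-\mathbf p^*)\ge\sum_\ell b_\ell\cos a_\ell\,[\mathbf A\boldsymbol\Delta]_\ell^2-g_0\sum_\ell\big|[\,|\mathbf A|\boldsymbol\Delta]_\ell\big|\,\big|[\mathbf A\boldsymbol\Delta]_\ell\big|.
$$

The graph is connected, so for small $g_0$ the right side is at least $\sigma\|\boldsymbol\Delta\|^2$ for some $\sigma>0$. Hence $\|\mathbf p-\mathbf p^*\|\ge\sigma\|\boldsymbol\Delta\|$.

By (1), the gradient of $\boldsymbol\lambda^\top\mathbf p(\cdot)$ at $\boldsymbol\theta^*$ is $-\mathbf A^\top\boldsymbol\mu$. Complementarity and feasibility give $-\boldsymbol\mu^\top\mathbf A\boldsymbol\Delta\ge0$. The second derivatives are bounded, so $\boldsymbol\lambda^\top(\mathbf p-\mathbf p^*)\ge-C\|\boldsymbol\Delta\|^2$ for some $C>0$.

Choose $c_n(p)=\lambda_n(p-p_n^*)+q(p-p_n^*)^2$ with $q\sigma^2>C$. The total cost is zero at $\boldsymbol\theta^*$ and at least $(q\sigma^2-C)\|\boldsymbol\Delta\|^2$ elsewhere. Finally, $c_n'(p_n^*)=\lambda_n$. ∎

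In a lossless network, Theorem 1 expresses the shortfall of the portfolio $\mathbf r=\mathbf A^\top\mathbf B\mathbf y$ as

$$
-\boldsymbol\lambda^\top\mathbf r-R=\sum_\ell\mu_\ell\,\mathbb E_\ell S_P,\qquad
S_P=\sum_{i\in P}\frac{y_i^P-\sin\delta_i^P}{\cos\delta_i}. \tag{5}
$$

**Lemma 3.** *Let $\boldsymbol\theta$ be feasible with $\delta_\ell=a_\ell$. Suppose $S_P>0$ for some $\mathbf y$ and some simple path $P$ from the tail to the head of $\ell$. Then there are susceptances and strictly convex quadratic costs for which $\boldsymbol\theta$ is the unique optimum of the lossless market and $\mathbf A^\top\mathbf B\mathbf y$ is not funded.*

*Proof.* By Lemma 1, we can choose $\mathbf b$ so that $\mathbb E_\ell$ assigns a positive mean to the quantities $S$ in (5). Set $\mu_\ell=1$ and all other multipliers to zero. The equation in (1) has a solution $\boldsymbol\lambda$, because $\mathbf A^\top\boldsymbol\mu$ is balanced. Now apply Lemma 2 and (5). ∎

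### Proof of Theorem 2

**(i)** Under either hypothesis, $e_\ell\ge0$ for all $\ell$. Let $\mathbf r=\mathbf p(\boldsymbol\vartheta)$ be AC-feasible and let $\boldsymbol\eta=\mathbf A\boldsymbol\vartheta$. For a path $P$ between the ends of $\ell$, write $Q=V_P(\sin\boldsymbol\delta)$ and $Q'=V_P(\sin\boldsymbol\eta)$. By (2),

$$
R+\boldsymbol\lambda^\top\mathbf r=\sum_\ell\mathbb E_\ell\Big[\mu_\ell(Q-Q')+e_\ell\big((Q-Q')\sin\delta_\ell+\cos\delta_\ell-\cos\eta_\ell\big)\Big].
$$

If $\mu_\ell>0$, then $|\eta_\ell|\le a_\ell=\delta_\ell$. Dropping the subscript $\ell$, it therefore suffices to prove two claims:

- (a) $Q'\le Q$ whenever $|\eta|\le\delta$;
- (b) $Q'\sin\delta+\cos\eta\le Q\sin\delta+\cos\delta$.

Suppose $P$ is the line $\ell$ itself. Then (a) follows from the monotonicity of the sine, and (b) reduces to $\cos(\eta-\delta)\le1$.

Otherwise, $P$ has two lines. Let $x_1,x_2$ and $\eta_1,\eta_2$ be the signed entries of $\boldsymbol\delta$ and $\boldsymbol\eta$ along $P$, so that $x_1+x_2=\delta$ and $\eta_1+\eta_2=\eta$. Put $s_i=\sec x_i$. Then

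$$
Q=s_1s_2\sin\delta\ge0,\qquad s_1e^{\mathrm ix_1}-s_2e^{-\mathrm ix_2}=\mathrm iQ,
$$

and $Q'$ is the imaginary part of $s_1e^{\mathrm i\eta_1}-s_2e^{-\mathrm i\eta_2}$. Taking moduli,

$$
Q'^2\le s_1^2+s_2^2-2s_1s_2\cos\eta=Q^2+2s_1s_2(\cos\delta-\cos\eta).
$$

This proves (a). It also gives

$$
2QQ'\le Q^2+Q'^2\le2Q^2+2s_1s_2(\cos\delta-\cos\eta),
$$

and dividing by $2s_1s_2$ proves (b).

**(ii)** Choose a line $\ell$ on a cycle of at least four lines, and let $P$ be the rest of that cycle. Set the angle at the tail of $\ell$ to zero, and assign the differences

$$
-2t,\quad t+d/2,\quad t+d/2,\quad0,\ \dots,\ 0
$$

along $P$, so that $\delta_\ell=d$. Give all remaining buses angle zero.

For small $t>0$, we have $2\tan t<\tan2t$. Taking $d>0$ much smaller than $t$, we obtain $V_P(\sin\boldsymbol\delta)<0$ with no limit binding. By Lemma 1, we can fix $\mathbf b$ such that $\sum_i j_i^\ell\tan\delta_i<0$.

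Set $\boldsymbol\mu=\mathbf 0$ and treat $\mathbf e$ as a free parameter. The right side of (2), evaluated at $\boldsymbol\eta=\boldsymbol\delta$, is linear in $\mathbf e$. Its coefficient of $e_\ell$ is

$$
\sin d\,\sum_i j_i^\ell\tan\delta_i-(1-\cos d)<0.
$$

The expression is therefore negative for some $\mathbf e>\mathbf 0$, and for all positive multiples of that vector.

For each such multiple, take the solution $\boldsymbol\lambda$ of the equation in (1) that has mean one. As $\mathbf e\to\mathbf 0$, we have $\boldsymbol\lambda\to\mathbf 1$. Define $g_i=e_i/(\lambda_n+\lambda_{n'})$ for each line $i=(n,n')$. For a sufficiently small multiple, the prices are positive and $0<g_i\le g_0$. The triple then satisfies (1) for these conductances and has $R<0$. Lemma 2 supplies the costs.

**(iii)** Use the same angles, set $a_\ell=d$, and give all other lines the limit $3t$. With $\mathbf y=\mathbf 0$, we have $S_P=-V_P(\sin\boldsymbol\delta)>0$, so Lemma 3 applies. ∎

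### Proof of Theorem 3

Write $a=\overline a$ and $T=(1-\gamma)\underline a/a^3$. Since $|H|\le1$, we have $M\le1$. Taking $v=0$, and $u=-1$ or $u=1/2$ with probabilities $1/3$ and $2/3$, shows $M\ge1/12$. Also $Ta^2\le1$. Consequently, for any fixed $C$ and all small $a$,

$$
\frac{T\pm C}{M\mp Ca^2}=\frac TM+O(1). \tag{6}
$$

Let $\boldsymbol\eta=\mathbf A\boldsymbol\vartheta$ be the angles used in the test. Both tests imply $|\eta_i|\le\gamma a_i$, since $\gamma\sin a_i\le\sin(\gamma a_i)\le\gamma a_i$.

Consider a path $P$ of $m$ lines parallel to a congested line $\ell$. Write $\delta_i^P=au_i$ and $\eta_i^P=\gamma av_i$, with $v_i=0$ if $\gamma=0$. Then $(u_i,v_i)\in[-1,1]^2$, and the angles along $P$ sum to $a_\ell$ and $\eta_\ell$, respectively. Taylor expansion of (5) gives

$$
S_P=\eta_\ell-a_\ell+a^3\sum_{i=1}^mH(u_i,v_i)+O(ma^5). \tag{7}
$$

*Lower bound on $K$.* Append the point $(-\sum_iu_i,-\sum_iv_i)$, which lies in $[-1,1]^2$. The uniform distribution on the resulting $m+1$ points is feasible in (3). Hence $\sum_iH(u_i,v_i)\le mM+2$.

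Since $\eta_\ell-a_\ell\le-(1-\gamma)\underline a$, equation (7) yields

$$
S_P/a^3\le-T+m(M+Ca^2)+2
$$

for an absolute constant $C$. By (6), this is non-positive whenever $m\le T/M-O(1)$. Every path has $m\le k-1$, so (5) gives $K\ge T/M-O(1)$. On a tree, the only path is $\ell$ itself, and $S_P\le0$ because $y_\ell\le\sin a_\ell$. Thus $K\ge2$ in all cases.

*Upper bound on $K$.* The maximum in (3) corresponds to a boundary point of the convex hull of the compact set $\{(u,v,H(u,v))\}\subset\mathbb R^3$. By Carathéodory's theorem applied in a supporting plane, it is attained on at most three points, with masses $\pi_1,\pi_2,\pi_3$.

Take a ring with one line $\ell$ of limit $\underline a$ and a path $P$ of $m\ge4$ lines of limit $a$. Assign the $h$-th support point to $\lfloor(m-4)\pi_h\rfloor$ lines of $P$. Over these lines, the sums of $u_i$ and of $v_i$ both have absolute value at most three.

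Between four and six lines remain. Give them a common value in $[-1,1]^2$, chosen so that over all of $P$

$$
\sum_iu_i=\underline a/a,\qquad\sum_iv_i=\sin\underline a/\sin a.
$$

Then $\sum_iH(u_i,v_i)\ge mM-O(1)$.

Set $\delta_i^P=au_i$ and $\eta_i^P=\gamma v_i\sin a$. The dispatch is feasible, with $\delta_\ell=\underline a$. The portfolio passes the test, with $\eta_\ell=\gamma\sin\underline a$. Since $\sin a=a+O(a^3)$, expansion (7) remains valid for these values. Moreover, $\eta_\ell\ge\gamma\underline a-a^3/6$. Therefore

$$
S_P/a^3\ge-T+m(M-Ca^2)-C
$$

for an absolute constant $C$. By (6), this is positive for all $m\ge T/M+O(1)$. Lemma 3 completes the proof. ∎

### Proof of Theorem 4

We first solve (3) for $\kappa=0$. Define

$$
z=\min\Big\{1,\frac{2+3\gamma}{4}\Big\},\qquad
\alpha=\frac{z(2-z)}{3}\in\Big[\frac14,\frac13\Big],\qquad
w=\frac{\sqrt{\gamma^2+4\alpha}-\gamma}{2}\in(0,1).
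$$

Let $h_\pm(u)=H(u,\pm1)+\alpha u$, and put

$$
m_+=\frac\gamma2+\frac13-\alpha,\qquad m_-=\frac{\gamma w^2}{2}+\frac{2w^3}{3}.
$$

Direct expansion, using $\alpha=w^2+\gamma w$, gives

$$
m_+-h_+(u)=
\begin{cases}
(u+1)(u-z)^2/3, & \gamma\le2/3,\\
(1-u^2)(\gamma/2-u/3), & \gamma\ge2/3,
\end{cases}
$$

and

$$
m_--h_-(u)=(u-w)^2\,(u+2w+3\gamma/2)/3.
$$

Both differences are non-negative on $[-1,1]$. For the second, note that $2w+3\gamma/2\ge2\sqrt\alpha\ge1$.

Let $M^*=(m_++m_-)/2$ and $\beta=(m_+-m_-)/2$. Since $H$ is affine in $v$,

$$
H(u,v)\le M^*-\alpha u+\beta v\qquad\text{on }[-1,1]^2. \tag{8}
$$

Equality holds at $(w,-1)$, $(z,1)$ and $(-1,1)$. Give these points the masses

$$
\frac12,\qquad\frac{1-w}{2(1+z)},\qquad\frac{z+w}{2(1+z)}.
$$

Both means vanish, so $M_{\rm dc}=M^*$. Substituting $w=(2-\gamma)/4$ for $\gamma\le2/3$, and $\alpha=1/3$ for $\gamma\ge2/3$, gives the stated formulas.

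This distribution has $\mathbb Ev^3=0$, so $M_{\rm ac}\ge M_{\rm dc}$. Conversely, $(v+1)(v-1/2)^2\ge0$ gives $-v^3\le1/4-3v/4$, and hence $M_{\rm ac}\le M_{\rm dc}+\gamma^3/24$.

To prove (4), we first check that $0\le\beta\le\alpha$. The lower bound follows from $m_+\ge h_+(w)\ge h_-(w)=m_-$. The upper bound follows from $\beta\le m_+/2$ and $\gamma/2+1/3\le3\alpha$, which holds in both ranges of $\gamma$.

Use the notation of (7). We have $\sum_iv_i\le a_\ell/\overline a=\sum_iu_i$. Summing (8) along $P$ therefore gives $\sum_iH(u_i,v_i)\le|P|\,M_{\rm dc}$.

The power series of $\sec$ and $\tan$ have non-negative coefficients. Evaluating their remainders at $\pi/6$ shows that, for $|x|\le\pi/6$,

$$
0\le\sec x-1-x^2/2\le0.24\,x^4,\qquad|\tan x-x-x^3/3|\le0.16\,|x|^5.
$$

The remainder in (7) is thus at most $0.4\,|P|\,\overline a^{\,5}$, and

$$
S_P\le|P|\,\overline a^{\,3}\big(M_{\rm dc}+0.4\,\overline a^{\,2}\big)-(1-\gamma)a_\ell.
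$$

Insert this bound in (5) and use $\mathbb E_\ell|P|=\|\mathbf j^\ell\|_1$. ∎

### Proof of Corollary 1

Apply Theorem 3 with $\gamma=0$ and $M(0)=1/12$. The threshold is $12N/c^2+O(1)$. A cycle in an $N$-bus network has at most $N$ lines, and the ring attains this length. ∎

### Proof of Corollary 2

Let $a=\pi/6$, $s=1.076$ and $f(x)=\tan x+\tan a-s(x+a)$. Since $f'(x)=\sec^2x-s$, the minimum of $f$ on $[-a,a]$ is attained at $-a$ or at $x_0=\arctan\sqrt{0.076}$. We have $f(-a)=0$. The bounds $\tan x_0>0.27568$ and $x_0<0.26901$ give $f(x_0)>10^{-4}$. Hence $f\ge0$ on $[-a,a]$.

For $m\le40$ angles in $[-a,a]$ that sum to $a$, it follows that

$$
\sum_i\tan x_i\ge sa-m(\tan a-sa)>0.5633-40\cdot0.01396>0.
$$

By (5) with $\mathbf y=\mathbf 0$, the rent is non-negative whenever all cycles have at most 41 lines.

On a ring of 42 lines, assign $-30^\circ$ to 13 lines and $15^\circ$ to 28 lines. These angles sum to $30^\circ$, so the remaining line is congested. Their tangents sum to

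$$
28(2-\sqrt3)-\frac{13}{\sqrt3}=56-\frac{97}{\sqrt3}<0,
$$

because $3\cdot56^2=9408<9409=97^2$. Lemma 3 with $\mathbf y=\mathbf 0$ gives a market with negative rent. ∎
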